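\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal P}

\title{Guarding 2-Reflex Orthogonal Polyhedra\\ Two Leaves at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Viglietta proved that a 2-reflex orthogonal polyhedron with $r>0$ reflex edges, $b$ collars and genus $g$ can be guarded by $\lfloor (r-g)/2\rfloor-b+1$ reflex edge guards, in both the open and the closed model. We give a short proof of this theorem. It rests on one fact about trees of boxes: if all degrees are odd, then some reflex edge sees two leaves. Deleting these two leaves gives the inductive step.

We also recover the tightness of the bound for $g=0$, the bound of $\lfloor (e-4)/8\rfloor+g$ guards for polyhedra with $e$ edges, and the $O(n\log n)$ time construction of the guard set.
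\end{abstract}

\section*{Introduction}

The Art Gallery Problem asks how many guards are needed to see all of a given region. For simple orthogonal polygons with $r$ reflex vertices, the worst-case answer is $\lfloor r/2\rfloor+1$. This is due to Kahn, Klawe and Kleitman~\cite{kkk}; proofs by cutting the polygon into L-shaped pieces were found by O'Rourke~\cite{orourke,art} and Gy\H{o}ri~\cite{gyori}.

In three dimensions, the role of vertex guards is taken by edge guards (see~\cite{cccg}). The first main result of Viglietta's thesis~\cite[Theorem~4.7]{thesis} extends the planar bound to orthogonal polyhedra whose reflex edges have only two directions. The only proof we know of is the one in the thesis and in its journal version~\cite{journal}. It decomposes the polyhedron into boxes, classifies their contacts into twenty types, and eliminates ten types by stretching the polyhedron. It then cuts the polyhedron repeatedly, through degenerate intermediate shapes, until only ``double castles'' are left. These are guarded by means of three lemmas, on monotone polyhedra, castles and double castles, the last two with nested case distinctions.

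\subsection*{Structure and contributions}

We prove the same theorem without cutting or deforming the polyhedron. Each box is extended vertically as far as possible, and we look for reflex edges that touch two extended boxes at once. Lemma~\ref{l:leaves}, which finds such an edge for two leaves of a tree, replaces all three lemmas above. A single count of arcs in a graph replaces the inductions on the genus and on the contacts. The same guards work in the open and in the closed model.

Section~\ref{s:structure} describes the decomposition, and Section~\ref{s:r} proves the theorem and its tightness. Sections~\ref{s:e} and~\ref{s:time} give the bound in terms of the total number of edges and the algorithm, so that the full statement of the main theorem of~\cite{journal} is covered as well. No guarding result is assumed.

\paragraph{Earlier ideas.}
Bricks, primitive contacts, collars and the brick graph come from~\cite{thesis}, and our flat bricks are a zero-thickness version of the stretching step used there. The parity argument in Lemma~\ref{l:tree} is O'Rourke's \emph{odd cut}~\cite[Section~2.5]{art}, and the trees in Lemma~\ref{l:leaves} correspond to Viglietta's double castles. Guarding rooms in pairs also appears in the work of Czyzowicz et al.\ on rectangular galleries~\cite{rooms}. To our knowledge, Lemma~\ref{l:leaves} and the induction based on it are new.

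\section{2-reflex orthogonal polyhedra}\label{s:structure}

\subsection*{Definitions}

An \emph{orthogonal polyhedron} $\PP$ is a finite union of closed axis-parallel boxes whose boundary is a connected 2-manifold. Its \emph{genus} $g$ is the genus of this surface. An edge is \emph{reflex} if its internal dihedral angle is $270^\circ$. We assume throughout that $\PP$ is \emph{2-reflex}, meaning (after a rotation) that no reflex edge is vertical, and that it has $r>0$ reflex edges.

The interior of $\PP$ is called an \emph{open polyhedron}. In a closed or open polyhedron, a point $x$ \emph{sees} a point $y$ if the segment $xy$, with the possible exception of $x$, lies in the polyhedron. A \emph{closed edge guard} is an edge, and an \emph{open edge guard} is an edge without its endpoints. A set of guards \emph{guards} the polyhedron if each point of the polyhedron is seen by some point of some guard.

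\subsection*{Bricks and contacts}

A horizontal plane that avoids the vertices of $\PP$ meets it in disjoint rectangles, because the section has no reflex vertex. Hence the horizontal planes through the vertices divide $\PP$ into boxes. Merge any two vertically consecutive boxes that have the same projection on the $xy$ plane. The resulting closed boxes are the \emph{solid bricks}. The projection of a brick $B$ is its \emph{footprint} $F(B)$, and its vertical faces are its \emph{walls}.

Two solid bricks can meet only where the top of one touches the bottom of the other, so no point lies in three of them. Since $\partial\PP$ is a manifold, two of them cannot meet in just a point or a segment. Thus every non-empty intersection is a rectangle, called a \emph{contact}, and the contacts are pairwise disjoint. If there are $V$ solid bricks and $E$ contacts, inclusion--exclusion for the Euler characteristic gives
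\begin{equation}\label{eq:euler}
V-E=\chi(\PP)=\tfrac12\chi(\partial\PP)=1-g.
\end{equation}

A side of a contact is \emph{flush} if it lies on walls of both bricks. Otherwise, it lies on a wall of exactly one of them, and it is a reflex edge of $\PP$. Away from the contacts $\PP$ is locally a box, so every reflex edge is a side of exactly one contact. A contact is a \emph{collar} if one of the two footprints lies in the interior of the other. We denote by $b$ the number of collars.

\subsection*{The brick graph}

Let $G$ have a node for each solid brick and an arc for each contact. Whenever neither of the two footprints at a contact contains the other, we subdivide the arc with a new node: the contact itself, regarded as a \emph{flat brick} with one neighbor below and one above. From now on, ``brick'' means solid or flat brick. The graph $G$ is connected and, by~\eqref{eq:euler}, if it has $N$ nodes then it has $N-1+g$ arcs.

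Every arc now joins a lower and an upper brick, and one of their footprints properly contains the other. We call the brick with the smaller footprint a \emph{child} of the other brick, its \emph{parent}. The \emph{reflex edges of the arc} are the sides of the contact that do not lie on a wall of the parent. Each reflex edge of $\PP$ belongs to exactly one arc. Each arc has at least one reflex edge, and the arc of a collar has four.

An arc with exactly one reflex edge is \emph{primitive}. In this case, the child's footprint is one of the two parts into which that edge cuts the parent's footprint.

\subsection*{Columns}

The \emph{column} of a brick $B$ is the tallest box in $\PP$ that contains $B$ and has footprint $F(B)$. A path in $G$ is \emph{monotone} if it always steps upward or always steps downward. The following is immediate.

\begin{observation}\label{o:column}
If a monotone path starts at $B$ and all its footprints contain $F(B)$, then the column of $B$ passes through the full height of every brick of the path.
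\end{observation}

We say that a reflex edge \emph{serves} a brick if its relative interior meets the column of that brick. For instance, the reflex edges of an arc serve both of its bricks. Since $r>0$ and $G$ is connected, every brick is served by some reflex edge.

\begin{lemma}\label{l:serve}
If a set of reflex edges serves all bricks, then these edges, taken as open or as closed guards, guard both $\PP$ and its interior.
\end{lemma}
\begin{proof}
Let $x$ be a point of a column $K$. By convexity, $x$ sees all of $K$ in $\PP$, and it sees the interior of $K$ in the interior of $\PP$. The columns cover $\PP$, so it remains to check that their interiors cover the interior of $\PP$.

An interior point of $\PP$ is either interior to a solid brick or in the relative interior of a contact $R$. In the second case, some brick has the same footprint as $R$ and contains $R$. Its column extends both above and below $R$, and so it has the point in its interior.
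\end{proof}

\section{Bounds in terms of $r$}\label{s:r}

A \emph{primitive tree} is a subtree of $G$ all of whose arcs are primitive. In the next three lemmas, neighbors, children, degrees and leaves refer to the tree under consideration, whereas columns are always taken in $\PP$. We begin with trees in which all degrees are odd.

\begin{lemma}\label{l:chain}
Let $T$ be a primitive tree in which all degrees are odd.
\begin{enumerate}
\item[(a)] A brick $B$ that is not a leaf has one neighbor on one horizontal face and two on the other. The latter two are children of $B$, and each corner of $F(B)$ is a corner of the footprint of one of them.
\item[(b)] Let $C$ be a child of $B$, and let $c$ be a corner of $F(C)$. There is a monotone path $B,C,\dots,L$ ending at a leaf, in which every brick from $C$ on is a child of the previous one and has $c$ as a corner of its footprint. We call it the \emph{chain} from $C$ at $c$.
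\item[(c)] If $c$ is the projection of an endpoint of the reflex edge $\ell$ of the arc $BC$, then $\ell$ serves $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The arcs on a horizontal face of $B$ occupy disjoint closed rectangles of that face. Such a rectangle is the whole face if $B$ is the child, and it contains exactly two corners of the face if $B$ is the parent. Hence a face carries at most two arcs, and if it carries two, they lead to children that account for all four corners. Being odd, the degree of $B$ is therefore $1$ or $3$.

(b) The arc $BC$ occupies a whole face of $C$. By (a), either $C$ is a leaf, or it has two children on its opposite face, one of which has corner $c$. Continue from that child.

(c) All footprints from $C$ to $L$ contain $F(L)$, so the column of $L$ reaches the height of $\ell$, by Observation~\ref{o:column}. Since $F(L)\subseteq F(C)$ and they share the corner $c$, one side of $F(L)$ lies along the projection of $\ell$.
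\end{proof}

The next lemma is the heart of the proof; Figure~\ref{f:leaves} illustrates it.

\begin{lemma}\label{l:leaves}
In a primitive tree in which all degrees are odd, some reflex edge serves two distinct leaves. Moreover, the path between these leaves is monotone.
\end{lemma}
\begin{proof}
Let $B$ be a brick of the tree whose footprint has maximum area, so that all its neighbors are its children. On one of its faces it has exactly one neighbor $C$. Let $c$ be a common corner of $F(B)$ and $F(C)$, and follow the chain from $C$ at $c$. If $B$ is not a leaf, it also has a child with corner $c$ on its other face; follow the chain from that child at $c$, too. We obtain a monotone path $B_0,\dots,B_k$ between two leaves, with $k\geqslant1$, whose footprints in suitable coordinates are
\[
F_i=[0,x_i]\times[0,y_i].
\]
Reversing the path and turning $\PP$ upside down as needed, we may assume that the area of $F_k$ is at most that of $F_0$, and that the path goes upward.

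Let $j\geqslant 1$ be the least index such that $F_j$ does not properly contain $F_0$. It exists because $k$ is such an index. Since $F_0\subseteq F_{j-1}$, the footprint $F_j$ cannot properly contain $F_{j-1}$, so $B_j$ is a child of $B_{j-1}$. Their arc is primitive, so, up to exchanging the axes, $x_j<x_{j-1}$ and $y_j=y_{j-1}\geqslant y_0$. It follows that $x_j\leqslant x_0$, for otherwise $F_j$ would properly contain $F_0$. The reflex edge of this arc is
\[
\ell=\{x_j\}\times[0,y_j]\times\{h\},
\]
where $h$ is the height of the top of $B_{j-1}$.

By Observation~\ref{o:column}, the column of $B_0$ reaches height $h$. Hence it contains the point $(x_j,y_0/2,h)$, and $\ell$ serves $B_0$. By Lemma~\ref{l:chain}(c), $\ell$ also serves the leaf $L$ that ends the chain from $B_j$ at $(x_j,0)$. The walk $B_0,\dots,B_j,\dots,L$ always goes upward, so it is a monotone path and $L\neq B_0$.
\end{proof}

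\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[black!10] (0,-1.5) rectangle (4,2);
\fill[black!28] (2,-1.5) rectangle (3,4);
\draw[thick] (0,-1.5)--(4,-1.5)--(4,0)--(6,0)--(6,-1)--(10,-1)--(10,1)--(8,1)
  --(8,3)--(5,3)--(5,2)--(3,2)--(3,4)--(2,4)--(2,3)--(1,3)--(1,4)--(0,4)--cycle;
\draw[dashed] (0,0)--(4,0) (6,0)--(10,0) (0,1)--(8,1) (0,2)--(3,2)
  (5,2)--(8,2) (0,3)--(1,3) (2,3)--(3,3);
\node at (0.5,-0.75) {$B_0$};
\node at (0.5,0.5) {$B_1$};
\node at (0.5,1.5) {$B_2$};
\node at (0.5,2.5) {$B_3$};
\node at (0.5,3.5) {$B_4$};
\node at (2.5,3.5) {$L$};
\fill (3,2) circle (3.5pt) node[above right] {$\ell$};
\end{tikzpicture}
\caption{Lemma~\ref{l:leaves} in a vertical section, with $B=B_1$ and $j=3$. The edge $\ell$ meets the columns of the leaves $B_0$ (light) and $L$ (dark).}
\label{f:leaves}
\end{figure}

We can now handle any primitive tree.

\begin{lemma}\label{l:tree}
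The bricks of a primitive tree with $k$ nodes can be served by $\lceil k/2\rceil$ reflex edges.
\end{lemma}
\begin{proof}
We use induction on $k$, starting from the empty tree. If $k$ is odd, serve one leaf (or the only node) by any reflex edge that serves it, and delete it. If $k$ is even and some arc separates the tree into two trees of even size, apply the inductive hypothesis to both.

Otherwise, $k$ is even and every arc separates the tree into two trees of odd size. The branches at any node then have odd sizes that add up to the odd number $k-1$, so every degree is odd. By Lemma~\ref{l:leaves}, one reflex edge serves two leaves. Deleting them leaves a primitive tree with $k-2$ nodes.
\end{proof}

\begin{theorem}[Viglietta]\label{t:r}
Every open or closed 2-reflex orthogonal polyhedron with $r>0$ reflex edges, $b$ collars and genus $g$ can be guarded by at most
\[
\left\lfloor\frac{r-g}{2}\right\rfloor-b+1
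\]
reflex edge guards, which may be taken open or closed.
\end{theorem}
\begin{proof}
Suppose that $q$ arcs of $G$ are not primitive. Deleting them leaves at most $q+1$ components, each spanned by a primitive tree. By Lemmas~\ref{l:tree} and~\ref{l:serve}, at most $(N+q+1)/2$ guards are needed.

Each of the $N-1+g$ arcs has a reflex edge, each non-primitive arc has a second one, and each collar has two more. Therefore
\[
r\geqslant (N-1+g)+q+2b,
\]
that is, $(N+q+1)/2\leqslant (r-g)/2-b+1$. Since the number of guards is an integer, we may round down.
\end{proof}

The usual combs show that the bound is tight for genus zero.

\begin{observation}
For every $r>0$, some 2-reflex orthogonal polyhedron of genus zero with $r$ reflex edges requires $\lfloor r/2\rfloor+1$ reflex edge guards.
\end{observation}
\begin{proof}
Let $k=\lfloor r/2\rfloor+1$. On the box $[0,r+1]\times[0,1]\times[0,1]$, place the teeth $[2i,2i+1]\times[0,1]\times[1,2]$ for $0\leqslant i<k$. There are $r$ reflex edges, with $x$ coordinates $1,\dots,r$. Each lies at height $1$ and meets just one tooth. A line of sight from height $1$ to the center of a tooth must stay in that tooth, so each tooth needs its own guard.
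\end{proof}

\section{Bounds in terms of $e$}\label{s:e}

Let $e$ be the total number of edges of $\PP$. The next inequality is obtained in~\cite[Section~4.3]{thesis} from the table of twenty contact types. It is enough to look at the corners of the contacts.

\begin{lemma}\label{l:edges}
We have $e\geqslant 4r-12g-4b+12$.
\end{lemma}
\begin{proof}
Taken separately, the solid bricks have $12V$ edges. The number of edges is half the sum of the vertex degrees, and gluing the bricks together affects the vertices only at corners of contacts. There are three kinds of corners.
\begin{itemize}
\item At a \emph{flush corner}, both sides are flush. It is a vertex of both bricks but not of $\PP$, so the degree sum drops by $6$.
\item At a \emph{mixed corner}, both sides are reflex and they lie on walls of different bricks. It is a vertex of neither brick, and it has degree $4$ in $\PP$.
\item Any other corner is a vertex of exactly one brick and still has degree $3$ in $\PP$.
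\end{itemize}
For a contact $R$ with $\varphi$ flush corners and $\mu$ mixed corners, let $t(R)=12-3\varphi+2\mu$. By~\eqref{eq:euler},
\[
e=12V+\sum_R\bigl(t(R)-12\bigr)=12-12g+\sum_R t(R).
\]
Suppose that $R$ has $w$ reflex sides. For $w=1,2,3$ we have $\varphi\leqslant 2,1,0$ respectively, so $t(R)\geqslant 6,9,12$. For $w=4$ we have $\varphi=0$. Then either $R$ is a collar and $t(R)=12$, or $\mu\geqslant2$ and $t(R)\geqslant16$. Hence $t(R)\geqslant 4w$, except that $t(R)=4w-4$ for collars. Summing over all contacts gives the claim.
\end{proof}

\begin{theorem}[Viglietta]\label{t:e}
The guard set of Theorem~\ref{t:r} has size at most
\[
\left\lfloor\frac{e-4}{8}\right\rfloor+g.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{l:edges}, $(r-g)/2-b+1\leqslant (e-4)/8+g-b/2$.
\end{proof}

\section{Time complexity}\label{s:time}

Let $\PP$ be given by its vertices and the boundary cycles of its faces, with total size $n$. There are at most $r$ contacts, so $G$ has size $O(n)$. We build $G$ along the lines of~\cite[Section~4.4]{thesis}. We use the standard fact that $m$ non-crossing segments in the plane can be preprocessed in $O(m\log m)$ time so that the first one hit by a horizontal ray is found in $O(\log m)$ time~\cite{sarnak}.

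\subsection*{Building the brick graph: $O(n\log n)$}

Compute the incidences among faces, edges and vertices, and preprocess each vertical face for horizontal ray shooting. Every contact has a reflex side, and it lies across that edge from the horizontal face incident to the edge. Starting there, walk around the contact. At each corner, the next side is either a reflex edge or a horizontal chord of a vertical face, and in the second case one ray finds its other end.

Insert these chords into the surface, sorting their endpoints along the vertical edges, and cut the surface along the boundaries of all contacts. The boundary of a solid brick minus its contacts is a sphere minus disjoint discs, hence connected. So the resulting pieces correspond to the solid bricks, which are their bounding boxes. One traversal finds the pieces and the two pieces adjacent to each contact, and this determines $G$.

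\subsection*{Reducing to odd degrees: $O(n)$}

Delete the non-primitive arcs and take a spanning forest. From each tree of odd size remove a leaf (or the only node), and serve it with a reflex edge of any arc of $G$ incident to it. Then delete all arcs that separate their tree into two parts of even size. One computation of subtree sizes suffices, because deleting such an arc does not change the parities at the other arcs. As in Lemma~\ref{l:tree}, all degrees are now odd.

\subsection*{Pairing the bricks: $O(n)$}

In each remaining tree, apply Lemma~\ref{l:leaves} once, in time linear in the size of the tree. This gives a monotone path and a guard serving both of its ends.

Every inner brick $B$ of a monotone path has a third neighbor $C$, which shares a face of $B$ with a neighbor on the path. By Lemma~\ref{l:chain}(a), $C$ is a child of $B$. Put a guard on the reflex edge of $BC$, and follow the chain from $C$ at an endpoint of that edge. By Lemma~\ref{l:chain}(c), we obtain a monotone path from $B$ to a leaf, with both ends served by the new guard. Treat the inner bricks of this path in the same way. Each brick is reached once, and each guard accounts for two new bricks, so the count of Lemma~\ref{l:tree} is attained.

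\begin{theorem}[Viglietta]
A guard set satisfying the bounds of Theorems~\ref{t:r} and~\ref{t:e} can be computed in $O(n\log n)$ time.\hfill\qed
\end{theorem}

\section*{Conclusions}

Once every brick is replaced by its column, guarding a 2-reflex orthogonal polyhedron becomes a pairing problem on trees, whose only geometric step is Lemma~\ref{l:leaves}. Viglietta conjectures that $\lfloor (r-g)/2\rfloor+1$ reflex edge guards suffice for all non-convex orthogonal polyhedra~\cite{thesis,journal}. Our argument needs rectangular horizontal sections, and it does not settle that question.

\end{document}
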